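\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\oW}{\overline W}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Strong approximation of space-time tail processes\\ under arbitrary spatial dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sequential tail empirical processes of $m$ stations and the tail quantile process of the pooled sample are approximated jointly by Gaussian processes, with exponential error bounds. The continuous margins, the spatial dependence and the number of stations are arbitrary. For the empirical processes the error is polylogarithmic in the number of exceedances. This turns the weighted limit theorem of Einmahl, Ferreira, de Haan, Neves and Zhou into an approximation with the best possible rate, on the largest possible range of power weights. Our unweighted rate for the quantile process cannot be improved by any Gaussian process, already for two stations. The main tool is a new Gaussian coupling for sums of bounded random vectors, with an error in each direction that does not depend on the dimension.
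\end{abstract}

\noindent{\scriptsize\textbf{MSC2020 SUBJECT CLASSIFICATIONS:}} Primary 62G32, 62G30, 60F17; secondary 60G70, 60G44.

\section{Introduction}

Let $X_{i,j}$, with distribution function $F_{i,j}$, be the observation on day $i=1,\ldots,n$ at station $j=1,\ldots,m$. In the model of heteroscedastic extremes all tails are proportional to that of one distribution function $F_0$, with right endpoint $x^*$:
\[
\lim_{x\uparrow x^*}\frac{1-F_{i,j}(x)}{1-F_0(x)}=c\Bigl(\frac in,j\Bigr).
\]
The factor $c$ is called the scedasis \citep{EHZ}. Inference uses the $k$ largest of the $N:=nm$ observations. It rests on the sequential tail empirical processes of the stations and on the tail quantile process of the pooled sample.

\citet[Theorem 1]{EFHNZ} proved that these processes, divided by a weight $s^\eta$ with $\eta<1/2$, converge jointly to a Gaussian limit. They take $m$ fixed and the days independent, with one common copula in a multivariate domain of attraction. Later work allows a changing tail copula for two stations \citep{HH}, very different margins for independent observations \citep{EH}, and $\beta$-mixing at a single station \citep{BJ,JB}. These are weak convergence theorems, and they give no rate.

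For a single i.i.d.\ sample much more is known. The centered counts can be coupled with a Gaussian process up to a logarithmic error \citep{KMT}, and the weighted processes up to an error $k^{\eta-1/2}$ \citep{CCHM,MZ}. Those constructions treat one coordinate and do not make several dependent coordinates jointly Gaussian. Joint couplings, such as that of \citet{BFK}, come from general results on empirical processes. Apart from special bivariate cases \citep{Tus}, the errors that we know of in several dimensions are positive powers of the sample size on the scale of counts \citep{Rio,CY}.

We show that the weighted univariate rates hold under any spatial dependence. Write $\kappa:=k/m$ for the number of exceedances per station. Our contributions are the following.
\begin{enumerate}
\item We couple the sequential counts with Gaussian processes up to an error of order $\log^3\kappa$ for the average over the stations, and $\sqrt m\log^3\kappa$ for a single station. Nothing is assumed about the copulas, which may change every day, or about $m$. Serial dependence through a finite window is allowed.
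\item We obtain the rate $\kappa^{\eta-1/2}$ in both parts of the theorem of \citet{EFHNZ}: for $0<\eta<1/2$ for the empirical processes, and for $1/4<\eta<1/2$ for the quantile process. For the pooled processes this holds however fast $m$ grows.
\item We show that this rate, the lower limits $0$ and $1/4$, and the factor $\sqrt m$ cannot be improved.
\item We approximate the estimators of the integrated scedasis simultaneously at all stations, for $m$ as large as $\kappa$ up to logarithmic factors.
\end{enumerate}

Everything rests on a coupling for sums of bounded vectors, Theorem \ref{T.coupling}. Its proof follows the martingale embedding method of \citet{EMZ}, who, improving on \citet{Zhai}, bound the mean squared Euclidean error. \citet{Ruan} has coordinate-wise Wasserstein bounds in an eigenbasis of the covariance matrix. We need an exponential bound in every direction under one coupling. It comes from a Wright--Fisher embedding and a resolvent inequality, Lemma \ref{L.res}.

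Section \ref{S.res} states the conditions and the results. Section \ref{S.app} gives two applications, and Section \ref{S.pf} contains the proofs.

\section{Results}\label{S.res}

The main theorem uses only the first of the conditions below. The other three serve to translate it to the scedasis model, in which $m$, $c$ and the law of the observations may depend on $n$. Put
\[
C_j(t):=\int_0^tc(u,j)\,du,\qquad C_0:=\frac1m\sum_{j=1}^mC_j,\qquad U_0(t):=F_0^{\leftarrow}(1-1/t),\qquad g(s):=\frac{s^{-\gamma}-1}{\gamma},
\]
with $g(s)=-\log s$ if $\gamma=0$. Our $C_j$ is $m$ times that of \citet{EFHNZ}.
\begin{itemize}
\item[\textbf{(i)}] Sampling. The $F_{i,j}$ are continuous, and $(X_{i,1},\ldots,X_{i,m})=f_i(\eps_i,\ldots,\eps_{i+q-1})$ for measurable maps $f_i$, independent random elements $\eps_1,\eps_2,\ldots$ and a fixed $q\ge1$. The case $q=1$ is that of independent days.
\item[\textbf{(ii)}] Scedasis. $F_0$ is continuous, the functions $c(\cdot,j)\ge0$ are measurable and bounded uniformly in $j$ and $n$, $C_0(1)=1$, and for an eventually decreasing function $A_1$,
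\[
\sup_n\max_{i,j}\Bigl|\frac{1-F_{i,j}(x)}{1-F_0(x)}-c\Bigl(\frac in,j\Bigr)\Bigr|=O\Bigl(A_1\Bigl(\frac1{1-F_0(x)}\Bigr)\Bigr),\qquad x\uparrow x^*.
\]
\item[\textbf{(iii)}] Tail of $F_0$. There are $\gamma\in\R$ and functions $a_0>0$, $b_0$ and $A_0$ such that, for every $T>0$,
\[
\sup_{0<s\le T}s^\gamma\Bigl|\frac{U_0(t/s)-b_0(t)}{a_0(t)}-g(s)\Bigr|=O(|A_0(t)|),\qquad t\to\infty.
\]
\item[\textbf{(iv)}] Intermediate sequence. We have $\kappa\to\infty$, $k/N\to0$ and, for a fixed $T\ge1$,
\[
\delta_n:=\Bigl|A_0\Bigl(\frac Nk\Bigr)\Bigr|+A_1\Bigl(\frac N{3Tk}\Bigr)+\max_j\sup_{|u-v|\le1/n}|c(u,j)-c(v,j)|+\frac1n\longrightarrow0.
\]
\end{itemize}
Condition (iii) follows from the usual second order condition with $\rho<0$ \citep[Corollary 2.3.7]{HF}.

Let $Z_{i,j}(x):=\one_{\{X_{i,j}>x\}}$. The index $0$ denotes the average over the stations, $Z_{i,0}:=m^{-1}\sum_{j=1}^mZ_{i,j}$. For $j=0,\ldots,m$ define
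\[
H_j(x):=\sum_{i=1}^nEZ_{i,j}(x),\qquad \alpha_j(x,t):=\sum_{i\le nt}\bigl(Z_{i,j}(x)-EZ_{i,j}(x)\bigr),\qquad x\in\R,\ 0\le t\le1 .
\]
Let $(W_0,\ldots,W_m)$ be a centered Gaussian process, continuous in $x$, with the same covariances as $(\alpha_0,\ldots,\alpha_m)$. In particular $W_0=m^{-1}\sum_{j\ge1}W_j$. With $X_{1:N}\le\cdots\le X_{N:N}$ the pooled order statistics, define $Q$ and $\oW$ by
\[
Q(v):=H_0(X_{N-[mv]:N}),\quad0\le v<n,\qquad\qquad\oW(H_0(x)):=W_0(x,1),
\]
and $\oW(0)=\oW(n)=0$. Write $\ell(r):=\log(e+r)$, $w_0:=1$, and $w_j:=\sqrt m$ for $j\ge1$. The letters $K$ and $\theta$ denote large and small positive constants that depend only on $q$ and may change from line to line. The probability space is enlarged when necessary.

\begin{thm}\label{T.main}
Assume (i). There is a version of $(W_0,\ldots,W_m)$ such that, for all $r>0$ and $y\ge0$, each of the following inequalities holds with probability at least $1-e^{-y}$. Here $\lambda:=\ell(r)+y$.
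\begin{description}
\item[a) Tail empirical distribution functions]\mbox{}\\ For any given $j\in\{0,\ldots,m\}$,
\begin{align}
\sup_{x:\,H_j(x)\le r}\ \sup_{0\le t\le1}|\alpha_j(x,t)-W_j(x,t)|&\le Kw_j\,\ell(r)^2\lambda,\label{E.seq}\\
\sup_{x:\,H_j(x)\le r}|\alpha_j(x,1)-W_j(x,1)|&\le Kw_j\,\ell(r)\lambda.\label{E.one}
\end{align}
\item[b) Tail empirical quantile function]\mbox{}\\ If $r<n$,
\begin{equation}\label{E.quant}
\sup_{0\le v\le r}|Q(v)-v+\oW(v)|\le K\bigl\{r^{1/4}(1+y)^{1/4}\lambda^{1/2}+\lambda^2\bigr\}.
\end{equation}
\end{description}
\end{thm}

The bounds involve the expected number $r$ of exceedances and not $n$, and one construction serves all $r$. This yields weighted approximations.

\begin{cor}\label{C.weight}
Let $0<\eta<1/2$. In the setup of Theorem \ref{T.main}, uniformly in $n$, $m$ and the law of the observations,
\begin{equation}\label{E.w1}
\sup_{x,t}\frac{|\alpha_0(x,t)-W_0(x,t)|}{H_0(x)^\eta}=O_P(1),\qquad
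\max_{1\le j\le m}\sup_{x,t}\frac{|\alpha_j(x,t)-W_j(x,t)|}{H_j(x)^\eta}=O_P\bigl(\sqrt m\,\ell(m)\bigr),
\end{equation}
where $0/0:=0$. If $\eta>1/4$, then also
\begin{equation}\label{E.w2}
\sup_{0\le v<n}\frac{|Q(v)-v+\oW(v)|}{(1+v)^\eta}=O_P(1).
\end{equation}
\end{cor}

We now pass to the scedasis model. Put $x_n(s):=b_0(N/k)+a_0(N/k)g(s)$ and
\begin{gather*}
\mathbb S_{n,j}(s,t):=\sqrt\kappa\Bigl(\frac1\kappa\sum_{i\le nt}Z_{i,j}(x_n(s))-sC_j(t)\Bigr),\qquad
\mathbb W_{n,j}(s,t):=\frac{W_j(x_n(s),t)}{\sqrt\kappa},\\
\mathbb Q_n(s):=s^{\gamma+1}\sqrt\kappa\Bigl(\frac{X_{N-[ks]:N}-b_0(N/k)}{a_0(N/k)}-g(s)\Bigr).
\end{gather*}

\begin{cor}\label{C.gpd}
Assume (i)--(iv).
\begin{description}
\item[a)] For $0<\eta<1/2$, with suprema over $0<s\le T$ and $0\le t\le1$,
\begin{align*}
\sup_{s,t}s^{-\eta}|\mathbb S_{n,0}(s,t)-\mathbb W_{n,0}(s,t)|&=O_P\bigl(\kappa^{\eta-1/2}+\sqrt\kappa\,\delta_n\bigr),\\
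\max_{1\le j\le m}\sup_{s,t}s^{-\eta}|\mathbb S_{n,j}(s,t)-\mathbb W_{n,j}(s,t)|&=O_P\bigl(\sqrt m\,\ell(m)\kappa^{\eta-1/2}+\sqrt\kappa\,\delta_n\bigr).
\end{align*}
\item[b)] For $1/4<\eta<1/2$ and fixed $a>0$,
\[
\sup_{a/\kappa\le s\le T}s^{-\eta}|\mathbb Q_n(s)-\mathbb W_{n,0}(s,1)|=O_P\bigl(\kappa^{\eta-1/2}+\sqrt\kappa\,\delta_n\bigr).
\]
\end{description}
For $\eta=0$ the three statements hold with the first terms on the right replaced by $\kappa^{-1/2}\log^3\kappa$, $\sqrt{m/\kappa}\,\log^3k$ and $\kappa^{-1/4}\sqrt{\log\kappa}$, respectively.
\end{cor}

\begin{rem}
The processes in Theorem 1 of \citet{EFHNZ} are $m^{-1/2}\mathbb S_{n,j}$ and $m^{1/2}\mathbb Q_n$, with $a=1/(2m)$. Under their conditions $m$ is fixed and $\sqrt\kappa\,\delta_n\to0$, so all the bounds above tend to zero. Their condition on the copula serves only to make the covariances of the $\mathbb W_{n,j}$ converge. These weighted Gaussian processes are asymptotically tight by the entropy bound in Lemma \ref{L.osc}, and their theorem follows. When $m\to\infty$, the norming $\sqrt\kappa$ suits extremes that hit a positive fraction of the stations. Under weaker dependence the bounds remain valid, but $\mathbb W_{n,0}$ may itself tend to zero.
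\end{rem}

We turn to optimality. Two restrictions are classical and appear already for one i.i.d.\ sample. First, $\mathbb S_{n,0}(\cdot,1)$ has a jump of size $\kappa^{-1/2}$ at a point $s$ of order $1/\kappa$, so no continuous process beats the rate $\kappa^{\eta-1/2}$. Second, \eqref{E.w1} fails for $\eta=0$, because an error of order $\log n$ is unavoidable \citep[Section 4.4]{CR}. The next two restrictions are caused by spatial dependence.

\begin{thm}\label{T.opt}
In both statements the days are i.i.d.\ and the stations have equal continuous margins.
\begin{description}
\item[a)] For each power of two $m$ there is an $m$-variate law such that, whenever $0<r=H_0(x)\le n/2$, every version of $(W_j)$ satisfies
\[
\max_{1\le j\le m}|\alpha_j(x,1)-W_j(x,1)|\ge\theta\sqrt{m\wedge r}
\]
with probability tending to one as $m\to\infty$.
\item[b)] Let $m=2$, $\kappa\to\infty$ and $\kappa/n\to0$. There is a tail independent bivariate law, the same for all $n$, for which no sequence of Gaussian processes $G_n$, whatever their means and covariances, satisfies
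\[
\sup_{\kappa\le v\le2\kappa}|Q(v)-v-G_n(v)|=o_P\bigl(\kappa^{1/4}\sqrt{\log\kappa}\bigr).
\]
\end{description}
\end{thm}

By a), a simultaneous approximation at all stations requires $m=o(\kappa)$ in general, while by Corollary \ref{C.gpd} the coupling error vanishes if $m=o(\kappa/\log^6\kappa)$. By b), the order of \eqref{E.quant} in $r$ is exact and \eqref{E.w2} fails for $\eta=1/4$, even for a copula allowed by \citet{EFHNZ}. For one i.i.d.\ sample this order is that of the Bahadur--Kiefer remainder, and it can be lowered to $\log\kappa$ by choosing another Gaussian process \citep{CR,CCHM}. For two stations that is no longer possible.

\begin{rem}
We do not determine the best power of the logarithm in Theorem \ref{T.main}a). For fixed $y$ it lies between $1$ and $2$ in \eqref{E.one}, and between $1$ and $3$ in \eqref{E.seq}. For one i.i.d.\ sample, \citet{KMT} obtain the powers $1$ and $2$. Also, condition (i) does not cover general $\beta$-mixing sequences.
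\end{rem}

Finally we state the coupling behind these results. The norm is Euclidean.

\begin{thm}\label{T.coupling}
Let $\eps_1,\eps_2,\ldots$ be independent, and let $\xi_i$ be an $\R^d$-valued function of $(\eps_i,\ldots,\eps_{i+q-1})$ with $|\xi_i|\le1$. Put $S:=\sum_{i=1}^n(\xi_i-E\xi_i)$ and $\Sigma:=\Cov(S)$. There is a random vector $G\sim N(0,\Sigma)$ such that
\[
E\exp\bigl(\theta\,|u'(S-G)|\bigr)\le2+u'\Sigma u\qquad\text{for every unit vector }u.
\]
The constant $\theta>0$ depends only on $q$.
\end{thm}

\section{Application}\label{S.app}

The tests for trends in space and time of \citet{EFHNZ} are based on the estimators
\[
\widehat C_j(t):=\frac1\kappa\sum_{i\le nt}\one_{\{X_{i,j}>X_{N-k:N}\}},
\]
whose joint limit for fixed $m$ is given in their Theorem 3. We obtain a rate and allow a growing network.

\begin{thm}\label{T.C}
Under (i)--(iv),
\begin{multline*}
\max_{1\le j\le m}\sup_{0\le t\le1}\Bigl|\sqrt\kappa\bigl(\widehat C_j(t)-C_j(t)\bigr)-\bigl\{\mathbb W_{n,j}(1,t)-C_j(t)\mathbb W_{n,0}(1,1)\bigr\}\Bigr|\\
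=O_P\Bigl(\sqrt{m/\kappa}\,\log^3k+\kappa^{-1/4}\sqrt{\log k}+\sqrt\kappa\,\delta_n\Bigr).
\end{multline*}
\end{thm}

Theorem \ref{T.coupling} also applies to events that involve several stations at once. We record the basic case, a polylogarithmic approximation of the multivariate empirical distribution function in every dimension.

\begin{cor}\label{C.multi}
Let $F_n$ be the empirical distribution function of $n$ i.i.d.\ vectors with an arbitrary distribution function $F$ on $\R^p$. There is an $F$-Brownian bridge $B_n$ such that, with $K_p$ depending only on $p$,
\[
P\Bigl\{\sup_{x\in\R^p}\bigl|n(F_n(x)-F(x))-\sqrt nB_n(x)\bigr|>K_p\,\ell(n)^p(\ell(n)+y)\Bigr\}\le e^{-y},\qquad y\ge0.
\]
\end{cor}

\section{Proofs}\label{S.pf}

We start with a coupling of two normal laws. For a positive semi-definite matrix $A$ and $s>0$, let $\Phi_s(A):=A(A+sI)^{-1}$. Diagonalizing $A$ shows that $\int_0^\infty\Phi_s(A)^2ds=A$. Hence
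\[
\Gamma(A,B):=\begin{pmatrix}A&\Pi'\\ \Pi&B\end{pmatrix},\qquad\Pi:=\int_0^\infty\Phi_s(B)\Phi_s(A)\,ds,
\]
is a Gram matrix, and thus positive semi-definite. Its quadratic form at $(u,-u)$ is
\[
D_u(A,B)^2:=\int_0^\infty\bigl|(\Phi_s(A)-\Phi_s(B))u\bigr|^2ds.
\]
The function $D_u$ satisfies the triangle inequality, and
\begin{equation}\label{E.hom}
D_u(A,0)^2=u'Au,\qquad D_u(bA,bB)=\sqrt b\,D_u(A,B)\quad(b>0).
\end{equation}
This coupling of $N(0,A)$ and $N(0,B)$ amounts to running the stochastic localizations \citep{Eldan} of both laws with the same noise; compare \citet{AXY}.

\begin{lem}\label{L.res}
Let $V_1,\ldots,V_n$ be random symmetric matrices with $0\preceq V_i\preceq I$. Suppose that those with odd indices are independent, and so are those with even indices. Put $A:=\sum_iV_i$. For an absolute constant $\theta>0$ and every unit vector $u$,
\[
E\exp\bigl(\theta D_u(A,EA)^2\bigr)\le2.
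\]
\end{lem}

\begin{proof}
Put $B:=EA$ and $u_s:=(B+sI)^{-1}u$. By the resolvent identity,
\[
(\Phi_s(A)-\Phi_s(B))u=s(A+sI)^{-1}(A-B)u_s.
\]
The norm of this vector is at most $|(A-B)u_s|$. It is also at most $1$, since $0\preceq\Phi_s\preceq I$. Fix $z>0$ and regard $\zeta_i:=(V_iu_s)_{s\ge z}$ as an element of the Hilbert space $L^2([z,\infty);\R^d)$. Then
\[
D_u(A,B)^2\le z+\Bigl\|\sum_i(\zeta_i-E\zeta_i)\Bigr\|^2.
\]
Since $|u_s|\le1/s$ and $V_i^2\preceq V_i$,
\[
\|\zeta_i\|^2\le\frac1z,\qquad\sum_iE\|\zeta_i\|^2\le\int_0^\infty u'B(B+sI)^{-2}u\,ds\le1.
\]
We use Bernstein's inequality in Hilbert space \citep[a consequence of Theorem 3.4]{Pin}. If independent centered vectors have norms at most $b$ and their second moments sum to at most $v$, then the norm of their sum exceeds $x$ with probability at most $2\exp\{-x^2/(2v+2bx/3)\}$. Apply this to the odd and the even indices separately, with $v=1$, $b=2/\sqrt z$ and $x=\sqrt z$. We get $P\{D_u(A,B)^2>5z\}\le4e^{-3z/10}$ for every $z>0$, which proves the lemma.
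\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.coupling}}]
It suffices to construct a pair with the laws of $S$ and $G$ on some probability space, since $G$ can then be drawn from its conditional law given $S$. Write $\sigma^2:=u'\Sigma u$. By Jensen's inequality, a bound $(2+\sigma^2)^K$ is enough, at the cost of a smaller $\theta$. In Steps 1--3 we assume that $q=1$ and that $\xi_i$ takes finitely many values $z_{i,a}$.

\emph{Step 1: embedding.} Let $\pi_i(t)=(\pi_{i,a}(t))_a$, $i\le n$, be independent neutral Wright--Fisher diffusions without mutation, with $\pi_{i,a}(0)=P\{\xi_i=z_{i,a}\}$ \citep[Chapter 10]{EK}. These are continuous Markov martingales in the probability simplex with
\[
d\langle\pi_{i,a},\pi_{i,b}\rangle=\pi_{i,a}(\one_{\{a=b\}}-\pi_{i,b})\,dt.
\]
Let $(\mathcal F_t)$ be their joint filtration. Since $E\pi_{i,a}(t)(1-\pi_{i,a}(t))\le e^{-t}$, the limit $\pi_i(\infty)$ is a vertex of the simplex, with mean $\pi_i(0)$. Hence $M_i(t):=\sum_a\pi_{i,a}(t)z_{i,a}$ converges to a vector distributed as $\xi_i$. Moreover $d\langle M_i\rangle=V_i(t)\,dt$, where
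\[
V_i(t):=\sum_a\pi_{i,a}(t)z_{i,a}z_{i,a}'-M_i(t)M_i(t)',\qquad0\preceq V_i(t)\preceq I.
\]
It follows that $V_i(t)+\int_0^tV_i(v)\,dv$ is a martingale, so that
\begin{equation}\label{E.decay}
E(V_i(t+v)\mid\mathcal F_t)=e^{-v}V_i(t).
\end{equation}
Put $M:=\sum_i(M_i-E\xi_i)$ and $A(t):=\sum_iV_i(t)$. Then $M(\infty)$ is distributed as $S$, and $A(0)=\Sigma$.

\emph{Step 2: the Gaussian vector.} Let $B(t):=e^{-t}\Sigma$ and let $\Pi(t)$ be the lower left block of $\Gamma(A(t),B(t))$. Write $A^+$ for the Moore--Penrose inverse. Since $\Gamma\succeq0$, we have $\Pi A^+A=\Pi$ and $B-\Pi A^+\Pi'\succeq0$. With an independent Brownian motion $\beta$ in $\R^d$, define
\[
G(t):=\int_0^t\Pi A^+\,dM+\int_0^t(B-\Pi A^+\Pi')^{1/2}\,d\beta.
\]
The continuous martingale $(M,G)$ has bracket $\Gamma(A(t),B(t))\,dt$. The bracket of $G$ is deterministic, so $G(\infty)\sim N(0,\Sigma)$. The construction does not involve $u$.

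The martingale $u'(M-G)$ has bracket $D(t)^2dt$, where $D(t):=D_u(A(t),B(t))$. A continuous martingale $Y$ that starts at zero satisfies $Ee^{\pm\theta Y}\le(Ee^{2\theta^2\langle Y\rangle})^{1/2}$, by the exponential supermartingale and the Cauchy--Schwarz inequality. So it remains to show that
\begin{equation}\label{E.goal}
E\exp\Bigl(\theta\int_0^\infty D(t)^2dt\Bigr)\le(2+\sigma^2)^K.
\end{equation}

\emph{Step 3: the bracket.} Let $L:=\lceil\log(2+\sigma^2)\rceil$. For integers $l\ge0$ and $0\le v\le1$ put $\Delta_l(v):=D_u(A(l+v),e^{-v}A(l))$. Given $\mathcal F_l$, the matrices $V_i(l+v)$ are independent. By \eqref{E.decay} and Lemma \ref{L.res}, $E(e^{\theta\Delta_l(v)^2}\mid\mathcal F_l)\le2$. By convexity, the $\mathcal F_{l+1}$-measurable variable
\[
Y_l:=\frac12\Delta_l(1)^2+\frac12\int_0^1\Delta_l(v)^2dv
\]
also satisfies $E(e^{\theta Y_l}\mid\mathcal F_l)\le2$. The triangle inequality and \eqref{E.hom} give
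\[
D(l+v)\le\Delta_l(v)+e^{-v/2}D(l),\qquad D(0)=0.
\]
Thus $D(l)\le\sum_{h<l}e^{-(l-1-h)/2}\Delta_h(1)$, and Young's convolution inequality yields $\int_0^LD^2\le K\sum_{l<L}Y_l$. Conditioning successively, we obtain
\begin{equation}\label{E.early}
E\exp\Bigl(\theta\int_0^LD(t)^2dt\Bigr)\le2^L.
\end{equation}

For $t\ge L$ we use $D(t)^2\le2u'A(t)u+2e^{-t}\sigma^2$. This gives $\int_L^\infty D^2\le2\sum_iR_i+2$, where the variables $R_i:=\int_L^\infty u'V_i(t)u\,dt$ are independent. By \eqref{E.decay},
\[
E\Bigl(\int_t^\infty u'V_i(v)u\,dv\Bigm|\mathcal F_t\Bigr)=u'V_i(t)u\le1.
\]
Write $R_i^h$ as $h!$ times an integral over $L<t_1<\cdots<t_h$, and integrate out $t_h,\ldots,t_2$ with this bound. We find $ER_i^h\le h!\,ER_i$, and hence $Ee^{R_i/2}\le1+ER_i$. Therefore
\[
E\exp\Bigl(\frac12\sum_iR_i\Bigr)\le\exp(e^{-L}\sigma^2)\le e.
\]
Together with \eqref{E.early} and the Cauchy--Schwarz inequality, this proves \eqref{E.goal}.

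\emph{Step 4: general values.} Approximate each $\xi_i$ uniformly by finitely valued functions of $\xi_i$ with values in the unit ball. The laws of the corresponding pairs $(S,G)$ are tight. Any weak limit has the required margins, and it satisfies the bound for every $u$ by Fatou's lemma. This completes the case $q=1$, and it reduces the general case to finitely valued $\xi_i$.

\emph{Step 5: general $q$.} Group the $\eps_i$ in consecutive blocks of length $q$ and average the $\xi_i$ over the same blocks. This reduces the problem to $q=2$. Put $\xi_i:=0$ for $i\notin\{1,\ldots,n\}$, let $\mathcal O:=\sigma(\eps_1,\eps_3,\ldots)$, and write $S/2=S_1+S_2$ with $S_1:=E(S/2\mid\mathcal O)$.

The vector $E(\xi_{2h-2}+\xi_{2h-1}\mid\mathcal O)/2$ is a function of $\eps_{2h-1}$ alone. So the case $q=1$ couples $S_1$ with some $G_1\sim N(0,\Cov(S_1))$.

Given $\mathcal O$, the vectors $(\xi_{2h-1}+\xi_{2h})/2$ are independent, and $S_2$ is their centered sum. Their conditional covariance matrices $V_h$ are functions of $(\eps_{2h-1},\eps_{2h+1})$, so Lemma \ref{L.res} applies to $A:=\sum_hV_h$. Run Steps 1--3 with fresh randomness, starting the diffusions at the conditional laws. This couples $S_2$ with a vector $G_2$ that is $N(0,A)$ given $(\mathcal O,G_1)$. Then draw $G_3$ so that $(G_2,G_3)$ is conditionally $N(0,\Gamma(A,EA))$.

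The conditional law of $G_3$ is not random, so $G_3$ is independent of $G_1$. Since $\Cov(S_1)+EA=\Sigma/4$, the vector $G:=2(G_1+G_3)$ is $N(0,\Sigma)$. Moreover,
\[
Ee^{\theta|u'(S_1-G_1)|}\le2+\sigma^2,\qquad Ee^{\theta|u'(S_2-G_2)|}\le2+Eu'Au\le2+\sigma^2,
\]
and $Ee^{\theta|u'(G_2-G_3)|}\le2Ee^{\theta^2D_u(A,EA)^2/2}\le4$. H\"older's inequality finishes the proof.
\end{proof}

Next we standardize the thresholds. For $j\ge1$, let $\mu_{i,j}$ be the unit mass at $H_j(X_{i,j})$. Let $\mu_{i,0}$ put mass $1/m$ at each of $H_0(X_{i,1}),\ldots,H_0(X_{i,m})$. Almost surely, none of the observations that enter $\mu_{i,j}$ lies in a nondegenerate closed interval on which $H_j$ is constant. Hence $Z_{i,j}(x)=\mu_{i,j}([0,H_j(x)))$ for all $x$, and $\sum_iE\mu_{i,j}$ is Lebesgue measure on $[0,n]$.

Fix $j$. A \emph{rectangle} is a set $R=I\times J$, with $I$ a set of consecutive days and $J=[v,v')$. Put
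\[
\mu(R):=\sum_{i\in I}\mu_{i,j}(J),\qquad\Lambda(R):=E\mu(R),\qquad\alpha(R):=\mu(R)-\Lambda(R).
\]
Then $\alpha(R)$ is an increment of $\alpha_j$. Let $W(R)$ be the same increment of $W_j$.

\begin{lem}\label{L.osc}
Let $R$ be a rectangle, $y\ge0$, $r>0$ and $h\ge1$. Each of the following inequalities holds with probability at least $1-e^{-y}$:
\begin{gather}
\mu(R)\le2\Lambda(R)+qy,\qquad\qquad\mu(R)\ge\Lambda(R)/2-qy,\label{E.cher}\\
\sup\{|W(R')|:R'\subset R\text{ a rectangle}\}\le K\sqrt{\Lambda(R)(1+y)},\label{E.dud}\\
\sup\{|\oW(v)-\oW(v')|:v,v'\le r,\ |v-v'|\le h\}\le K\sqrt{h(\ell(r)+y)}.\label{E.mod}
\end{gather}
\end{lem}

\begin{proof}
Days in one residue class modulo $q$ are independent, and each day contributes a number in $[0,1]$ to $\mu(R)$. H\"older's inequality over the classes gives $Ee^{\pm\mu(R)/q}\le\exp\{(e^{\pm1}-1)\Lambda(R)/q\}$, which implies \eqref{E.cher}.

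The same splitting gives $\Var(W(R')-W(R''))\le q\Lambda(R'\triangle R'')$. Rectangles form a Vapnik--Chervonenkis class. So the subrectangles of $R$ are covered by $K\epsilon^{-K}$ balls of radius $\epsilon\sqrt{\Lambda(R)}$, $0<\epsilon<1$, in the standard deviation metric. Dudley's entropy bound and Borell's inequality give \eqref{E.dud} \citep[Theorem 2.6.4, Corollary 2.2.8, Proposition A.2.1]{VW}. For \eqref{E.mod}, apply \eqref{E.dud} to at most $r+1$ overlapping intervals of length $2h$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.main} a) Tail empirical distribution functions}]
We encode each day as a vector of norm at most one, indexed by dyadic rectangles. Such factorizations are standard in discrepancy theory \citep{MNT}. The use of a separate tree for each doubling range is as in \citet{CSS}.

\emph{Construction.} Cover $[0,n]$ by finitely many \emph{bands} $B_l:=[2^l-2,2^{l+1}-2)$, $l\ge1$, and cut $B_l$ into $2^l$ unit \emph{cells}. For each $j$ and $l$, cut the days into $2^l$ consecutive, possibly empty \emph{blocks} $I$ with $\Lambda(I\times B_l)\le2$. This can be done greedily, since one day has mass at most $1$ and the band has mass at most $2^l$.

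The blocks and the cells of $B_l$ are the leaves of two binary trees of depth $l$. Identify a node with the union of its leaves. Give the roots weight $\omega=1$ and all other nodes weight $\omega=1/l$, so that the weights on a path from root to leaf sum to $2$. A \emph{dyadic rectangle} is a product $R=I\times J$ of one node from each tree, and $\omega(R):=\omega(I)\omega(J)$. Let $\xi_i$ have the coordinates
\[
\xi_i(j,R):=\frac{\sqrt{\omega(R)}}{\sqrt8\,w_j}\,\one_{\{i\in I\}}\,\mu_{i,j}(J),
\]
for $0\le j\le m$ and all dyadic rectangles of all bands. Since $\mu_{i,j}$ is a probability measure, $\mu_{i,j}(J)^2\le\mu_{i,j}(J)$, and therefore
\[
|\xi_i|^2\le\sum_{j=0}^m\frac{2\cdot2}{8w_j^2}=1.
\]
Let $G$ be given by Theorem \ref{T.coupling}. The sum $S$ is a linear image of $(\alpha_j)$, and $G$ has the law of the same image of $(W_j)$. Draw $(W_j)$ from its conditional law given that this image equals $G$.

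\emph{Decomposition.} Fix $j$. We may assume $r\le n$. Let $r\in B_L$, so that $L\le K\ell(r)$. Take $t\in[0,1]$ and $v\le r$, say $v\in B_l$. The rectangle $\{1,\ldots,[nt]\}\times[0,v)$ is the disjoint union of three kinds of sets.
\begin{enumerate}
\item For each $h<l$, the complete blocks of band $h$ up to day $[nt]$, times $B_h$. This is a union of at most $h$ dyadic rectangles, each with $1/\omega\le h$.
\item The complete blocks of band $l$ up to day $[nt]$, times the complete cells of $B_l$ below $v$. This is a union of at most $l^2$ dyadic rectangles, each with $1/\omega\le l^2$.
\item At most $l+1$ remaining rectangles. Each lies in a \emph{strip}, by which we mean a block times its band, or all days times a cell.
\end{enumerate}
Let $\mathcal R$ be the family of dyadic rectangles from 1 and 2. Then $\sum_{R\in\mathcal R}1/\omega(R)\le2L^4$. If $t=1$, we use only the roots of the trees of blocks, and this sum is at most $L+L^2\le2L^2$. As $t$ increases, the list of complete blocks in the first $L$ bands takes at most $2^{L+1}$ values. So at most $4^{L+1}$ families $\mathcal R$ occur.

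\emph{Bounds.} For a nonempty family $\mathcal R$,
\[
\sum_{R\in\mathcal R}\bigl(\alpha(R)-W(R)\bigr)=u'(S-G),\qquad\text{where}\quad|u|^2=8w_j^2\sum_{R\in\mathcal R}\frac1{\omega(R)}\ge1
\]
and $\Var(u'S)\le q2^{L+1}$. Apply Theorem \ref{T.coupling} to $u/|u|$, followed by Markov's inequality and a union bound. With probability at least $1-e^{-y}/2$, all families satisfy $|u'(S-G)|\le K|u|(L+y)$. Here $|u|\le4w_jL^2$, and $|u|\le4w_jL$ if $t=1$.

There are at most $2^{L+2}$ strips, each of $\Lambda$-mass at most $2$. By \eqref{E.cher} and \eqref{E.dud}, with probability at least $1-e^{-y}/2$, every rectangle $R'$ inside a strip satisfies $|\alpha(R')|+|W(R')|\le K(L+y)$. So the sets of the third kind contribute at most $KL(L+y)$. This proves \eqref{E.seq} and \eqref{E.one}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.main} b) Tail empirical quantile function}]
Let $\bar\mu:=\sum_i\mu_{i,0}$ and $r':=n\wedge2(r+1+qy)$, so that $\ell(r')\le K\lambda$. By \eqref{E.cher}, \eqref{E.one} and \eqref{E.dud}, with probability at least $1-3e^{-y}$,
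\[
Q(r)<r',\qquad\sup_{v\le r'}|\bar\mu([0,v))-v-\oW(v)|\le K\lambda^2,\qquad\sup_{v\le r'}|\oW(v)|\le K\sqrt{r'(1+y)}.
\]
Whether or not there are ties, $\bar\mu([0,Q(v)))\le v<\bar\mu([0,Q(v)])$. Since $\oW$ is continuous, we obtain
\begin{equation}\label{E.inv}
\sup_{v\le r}|Q(v)-v+\oW(Q(v))|\le K\lambda^2.
\end{equation}
In particular, $|Q(v)-v|\le h:=K(\sqrt{r(1+y)}+\lambda^2)$ for $v\le r$. By \eqref{E.mod}, outside a further event of probability at most $e^{-y}$, we have $|\oW(Q(v))-\oW(v)|\le K\sqrt{h\lambda}$ for all these $v$. Replacing $y$ by $y+\log4$ gives \eqref{E.quant}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C.weight}}]
Apply Theorem \ref{T.main} with $r=2^h$ and $y+h$ in place of $y$, for $h=0,1,\ldots$. In part b), let $r\uparrow n$ in the last range. For the maximum over the stations use $y+h+\log m$. The exceptional probabilities sum to at most $2e^{-y}$, and any power of $h$ is $O(2^{\epsilon h})$ for every $\epsilon>0$. This gives \eqref{E.w2}, and \eqref{E.w1} on the range $H_j(x)\ge1$.

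For $r\le1$ and $R:=\{1,\ldots,n\}\times[0,r)$ we have $E\mu(R)^2\le qr+r^2$. Together with \eqref{E.dud}, this shows that the supremum of $|\alpha_j|+|W_j|$ over $t$ and $H_j(x)\le r$ has second moment at most $Kr$. Sum over $r=2^{-h}$ and use $\eta<1/2$. The weighted supremum over $H_j(x)\le1$ then has a second moment bounded in terms of $q$ and $\eta$. Its maximum over $j$ is therefore $O_P(\sqrt m)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C.gpd}}]
Note that $g(sz)-g(s)=s^{-\gamma}g(z)$ and $g'(1)=-1$. So, if $\epsilon_n$ is a large enough constant multiple of $|A_0(N/k)|$, condition (iii) gives, for large $n$,
\[
U_0\Bigl(\frac N{ks(1+\epsilon_n)}\Bigr)\le x_n(s)\le U_0\Bigl(\frac N{ks(1-\epsilon_n)}\Bigr),\qquad0<s\le2T.
\]
Hence $1-F_0(x_n(s))=(ks/N)(1+O(\delta_n))$. By (ii),
\begin{equation}\label{E.bias}
\sum_{i\le nt}EZ_{i,j}(x_n(s))=\kappa s\bigl(C_j(t)+O(\delta_n)\bigr),
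\end{equation}
uniformly in $0\le j\le m$, $0\le t\le1$ and $0<s\le2T$. In particular $H_j(x_n(s))=O(\kappa s)$, and
\[
\mathbb S_{n,j}(s,t)-\mathbb W_{n,j}(s,t)=\kappa^{-1/2}(\alpha_j-W_j)(x_n(s),t)+O(s\sqrt\kappa\,\delta_n).
\]
Part a) now follows, even for $s\le2T$, from \eqref{E.w1}, or from \eqref{E.seq} if $\eta=0$.

For b), put $v:=\kappa s$. All bounds below are uniform in $a\le v\le\kappa T$. Let $\psi(v):=v^\eta$ if $\eta>1/4$, and $\psi(v):=\kappa^{1/4}\sqrt{\log\kappa}$ if $\eta=0$. By \eqref{E.w2} or \eqref{E.quant},
\[
v-Q(v)=\oW(v)+O_P(\psi(v)).
\]
Applying \eqref{E.dud} on doubling ranges gives $\oW(v)=O_P(v^{5/8})$, and then \eqref{E.w2} gives $Q(v)-v=O_P(v^{5/8})$. Also $P\{Q(a)\le\epsilon\}\le\epsilon/a$, by Markov's inequality. As $Q$ is nondecreasing, both $Q(v)/v$ and $v/Q(v)$ are $O_P(1)$.

By \eqref{E.bias}, $H_0(x_n(s))=v(1+O(\delta_n))$. So, with probability tending to one, $X_{N-[ks]:N}=x_n(\hat s)$ for some $\hat s\in(0,2T)$, and $Q(v)=\kappa\hat s(1+O(\delta_n))$. Applying \eqref{E.mod} on doubling ranges gives
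\[
W_0(x_n(s),1)-\oW(v)=O_P\bigl(\sqrt{(1+v\delta_n)\ell(v)}\bigr)=O_P(\ell(v)+v\delta_n).
\]
Altogether,
\begin{equation}\label{E.shat}
\kappa(s-\hat s)=W_0(x_n(s),1)+O_P(\psi(v)+v\delta_n).
\end{equation}
Since $\hat s/s$ and $s/\hat s$ are $O_P(1)$, Taylor's formula yields
\[
\sqrt\kappa\,\mathbb Q_n(s)=v\,g(\hat s/s)=\kappa(s-\hat s)+O_P\bigl(v(\hat s/s-1)^2\bigr)=\kappa(s-\hat s)+O_P(v^{1/4}+v\delta_n^2).
\]
Insert \eqref{E.shat} and divide by $\sqrt\kappa\,s^\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.opt} a)}]
We use a lattice obstruction, as in the lower bound of \citet{Zhai}. Let $\mathsf H$ be an $m\times m$ Hadamard matrix whose first row consists of ones. The observation vector of a day is a uniformly chosen row of $\mathsf H$, multiplied by an independent uniform variable $U$ on $(-1,1)$. The margins are uniform, $r=n(1-x)/2$, and $x\ge0$.

Suppose that row $a$ is chosen. With $e_1,\ldots,e_m$ the standard basis, the vector $Z$ of exceedance indicators of that day satisfies
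\[
\frac2m\mathsf HZ=\one_{\{|U|>x\}}\bigl(e_1+\operatorname{sign}(U)e_a\bigr).
\]
Write $\alpha$ and $W$ for the vectors $(\alpha_j(x,1))_{j\ge1}$ and $(W_j(x,1))_{j\ge1}$. Coordinates $2,\ldots,m$ of $(2/m)\mathsf H\alpha$ are integers. They are uncorrelated, with variance $\sigma^2=2r/m$. The same coordinates $g_a$ of $(2/m)\mathsf HW$ are therefore independent $N(0,\sigma^2)$ variables. Since $\mathsf H/\sqrt m$ is orthogonal,
\[
\max_j|\alpha_j(x,1)-W_j(x,1)|\ge\frac{|\mathsf H(\alpha-W)|}m\ge\frac12\Bigl(\sum_{a=2}^m\operatorname{dist}(g_a,\mathbb Z)^2\Bigr)^{1/2}.
\]
Each distance exceeds $\theta(\sigma\wedge1)$ with probability at least $3/4$. With probability tending to one, at least half of them do.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.opt} b)}]
We let the local variance of $\oW$ alternate on the scale $\sqrt\kappa$. Passing to quantiles shifts this pattern by a random amount of the same order, which no Gaussian process can imitate.

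\emph{The law.} Put $h:=\sqrt\kappa$, $p:=[\kappa^{1/4}]$ and $\mathcal D_n:=\bigcup_{a=1}^p[\kappa+2ah,\kappa+(2a+1)h)$. We work along a subsequence on which $\mathcal D_n\subset[\kappa,2\kappa]$, $\kappa/n<1/8$, and $\kappa/n$ decreases by a factor of at least $8$ at each step. Let $\mathcal D$ be the union of the sets $\mathcal D_n/n$ along this subsequence. It has Lebesgue density zero at the origin, and $n\mathcal D$ agrees with $\mathcal D_n$ on $[\kappa/2,3\kappa]$.

Let $U$ be uniform on $(0,1)$. Put $U':=U$ if $U\wedge(1-U)\in\mathcal D$, and $U':=1-U$ otherwise. Then $U'$ is uniform and $P\{U<u,U'<u\}=o(u)$ as $u\downarrow0$. The days are independent copies of $(1-U,1-U')$. For intervals $J,J'\subset[0,n/2)$, the increments of $\oW$ satisfy
\[
\Cov(\oW(J),\oW(J'))=\tau(J\cap J')-\frac{|J||J'|}n,\qquad\tau(J):=|J\cap n\mathcal D|+\frac12|J\setminus n\mathcal D|.
\]
In particular, $\zeta_n:=-\oW(\kappa)/h$ converges in distribution to $\zeta\sim N(0,1/2)$.

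\emph{Maximal increments of $\oW$.} Let $J_a(z):=[\kappa+(2a+z)h,\kappa+(2a+z+1)h)$ and $b_n:=\sqrt{2h\log p}$. Note that $b_n$ is of order $\kappa^{1/4}\sqrt{\log\kappa}$. Let $\phi$ be the function of period $2$ with $\phi(z)=1-|z|/2$ on $[-1,1]$. For fixed $z$ we have $\tau(J_a(z))\le h$ for all $a\le p$, and $\tau(J_a(z))=h\phi(z)$ for all but a bounded number of them. Adding one independent $N(0,h^2/n)$ variable to all the $\oW(J_a(z))$ makes them independent. Hence
\begin{equation}\label{E.max}
b_n^{-1}\max_{a\le p}|\oW(J_a(z))|\stackrel P\longrightarrow\sqrt{\phi(z)}.
\end{equation}
By \eqref{E.mod}, with probability tending to one, changing $z$ by at most $\epsilon$ within a compact set changes the left side by at most $K\sqrt\epsilon$. So \eqref{E.max} holds uniformly on compact sets.

\emph{Maximal increments of $Q$.} Let $\kappa\le v\le\kappa+(2p+1)h$. By \eqref{E.inv}, uniformly in these $v$,
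\[
Q(v)-v=-\oW(Q(v))+O_P(\log^2\kappa).
\]
So $Q(v)-\kappa=O_P(\kappa^{3/4})$, and \eqref{E.dud} gives $Q(v)=v+\zeta_nh+O_P(\kappa^{3/8})$. Then \eqref{E.mod} gives
\[
Q(v)-v=-\oW(v+\zeta_nh)+o_P(b_n).
\]
Let $Y_a$ be the increment of $Q(v)-v$ over $J_a(0)$. By \eqref{E.max}, $\max_a|Y_a|/b_n$ converges in distribution to $\sqrt{\phi(\zeta)}$, which is not constant. On the other hand, $Y_{a_n}=O_P(\sqrt h)+o_P(b_n)=o_P(b_n)$ for every deterministic sequence $a_n\le p$, by \eqref{E.dud} and the tightness of $\zeta_n$.

\emph{Contradiction.} Suppose that $G_n$ exists, and let $Y_a^*$ be its increment over $J_a(0)$. The Gaussian vector $(Y_a^*)$ inherits both properties of $(Y_a)$. The second, with $a_n$ an index of maximal variance, gives $\max_a\Var(Y_a^*)=o(b_n^2)$. By the Gaussian Poincar\'e inequality, $\Var(\max_a|Y_a^*|)\le\max_a\Var(Y_a^*)$. So the limit of $\max_a|Y_a^*|/b_n$ is constant, which contradicts the first property.
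\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.C}}]
Take $s=1$ in the proof of Corollary \ref{C.gpd}, so that $X_{N-k:N}=x_n(\hat s)$. Then
\[
\sqrt\kappa\bigl(\widehat C_j(t)-C_j(t)\bigr)=\mathbb S_{n,j}(\hat s,t)+\sqrt\kappa(\hat s-1)C_j(t).
\]
By Corollary \ref{C.gpd}a) and \eqref{E.shat}, both with $\eta=0$, the right side equals $\mathbb W_{n,j}(\hat s,t)-C_j(t)\mathbb W_{n,0}(1,1)$ up to the stated error. Also $\hat s-1=O_P(\kappa^{-1/2}+\delta_n)$. By \eqref{E.bias}, $H_j(x_n(\cdot))$ varies by $O(\sqrt\kappa+\kappa\delta_n)$ on a neighborhood of $1$ of this size. So \eqref{E.dud} and a union bound give
\[
\max_j\sup_t|\mathbb W_{n,j}(\hat s,t)-\mathbb W_{n,j}(1,t)|=O_P\Bigl(\sqrt{(\kappa^{-1/2}+\delta_n)\ell(m)}\Bigr).
\]
This is within the stated error, because $\sqrt{\delta_n\ell(m)}\le\sqrt\kappa\,\delta_n+\ell(m)/\sqrt\kappa$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C.multi}}]
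By Sklar's theorem we may assume that the margins are uniform on $[0,1]$. Let $L:=\lceil\log_2(2n)\rceil$, and consider the dyadic boxes with all sides at least $2^{-L}$. A point lies in $(L+1)^p$ of them. Apply Theorem \ref{T.coupling} to the vectors of their indicators, divided by $(L+1)^{p/2}$, and extend $G$ to $\sqrt nB_n$ as in the proof of Theorem \ref{T.main}a).

A lower orthant with its corner on the grid of mesh $2^{-L}$ is a disjoint union of at most $L^p$ dyadic boxes, and there are $2^{Lp}$ such orthants. So, with probability at least $1-e^{-y}/2$, the error on the grid is at most $K_pL^p(L+y)$. Any other lower orthant differs from a grid orthant by at most $p$ boxes. Each of these lies in one of $p2^L$ slabs with expected count at most $1$. The proofs of \eqref{E.cher} and \eqref{E.dud} apply to boxes in $\R^p$, and they bound the remainder by $K_p(L+y)$ with probability at least $1-e^{-y}/2$.
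\end{proof}

\end{document}
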